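# Deterministic Witnesses for Multi-Objective Queries in Markov Decision Processes Are Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multi-objective query asks for a scheduler of a Markov decision process (MDP) that meets several probability bounds at once. If the scheduler may randomise, linear programming decides reachability queries and supplies certificates and witnesses. We show that this fails for *deterministic schedulers with unrestricted memory*. There is a fixed MDP with 51 target sets for which it is $\Pi_1$-complete whether a deterministic scheduler meets given non-strict lower bounds from a given initial distribution. One further strict bound makes the problem $\Sigma_2$-complete. Hence no sound and complete system of certificates exists. Moreover, some queries have deterministic witnesses but no computable one. Undecidability extends to mean-payoff queries and to constrained MDPs with any fixed rational discount factor. The proof simulates a machine that computes, while it runs, parameters for which no error in its own simulation can be compensated later. Baker's theorem on linear forms in logarithms guarantees that such parameters exist.

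## 1 Introduction

The answer of a probabilistic model checker is easier to trust when it comes with a *certificate*, which can be checked independently, and a *witness*, which shows why the answer holds. For a single reachability bound in an MDP, both can be read off a linear program [14]. Baier, Chau and Klüppelholz [2] extended this approach to *multi-objective queries*, building on the linear programs for several reachability [13] and mean-payoff [7] objectives.

The witnessing schedulers obtained in this way randomise. With one objective this can always be avoided, but with several it cannot; see [17] for how much randomisation is needed. Yet randomised controllers are often unwelcome, since their behaviour is hard to reproduce and debug [12], and the schedulers of the standard textbook [3] are deterministic. This raises the question whether one can decide, or at least certify, that a query has a *deterministic* witness.

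Earlier work answers this question under restrictions. For memoryless deterministic schedulers the problem is NP-complete [10, 12], and a given memory bound can be handled by a product construction [12]. For graphs with discount factors of the form $1/n$ it is in PSPACE [9]. The closest negative result is due to Chen et al. [11], who proved undecidability for deterministic strategies in two-player stochastic *games*. As in [8], counter values are encoded in probabilities, and the opponent may challenge any single step of the simulation. We know of no earlier result that settles the problem for MDPs with unrestricted memory.

Unrestricted memory is the difficult case. For one state and two objectives, the problem already contains the *target discounted-sum problem*, which asks whether a rational number has an expansion with given digits in a given rational base. Boker, Henzinger and Otop [6] solved that problem for finite and for eventually periodic expansions and left the infinite case open; see [5] for a stochastic variant. An undecidability proof meets the same obstacle. Without an opponent, all steps of a simulation must be checked together by finitely many equations between infinite series. A small error in one term might then be compensated by infinitely many later errors. In addition, the constraints are closed under limits, so they cannot simply demand that a loop be left eventually.

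This paper overcomes both difficulties. Complete proofs of all results are given in the Appendix.

**Contributions.**

- Deciding whether a reachability query with non-strict bounds has a deterministic witness is $\Pi_1$-complete, even for one fixed MDP. With arbitrary bounds it is $\Sigma_2$-complete (Section 3).
- We determine which of the four query types of [2] admit certificates under deterministic schedulers. We also give a query whose deterministic witnesses exist but are all non-computable (Section 3.4).
- Undecidability carries over to mean-payoff queries and to discounted queries with any fixed rational discount factor (Section 4).

## 2 Preliminaries

**Notation and Baker's theorem.** Let $[k]=\{1,\dots,k\}$, and let $\|a\|$ be the distance from $a\in\mathbb R$ to the nearest integer. The classes $\Sigma_1,\Pi_1,\Sigma_2,\Pi_2$ belong to the arithmetical hierarchy [19], and completeness refers to many-one reductions.

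**Lemma 1 (Baker, special case of [4, Theorem 3.1]).** *For positive rationals $\alpha,\beta$ there is a constant $C$ such that, for all integers $b,e$, the number $|b\log\alpha+e\log\beta|$ is either $0$ or larger than $\max(2,|b|,|e|)^{-C}$.*

Let $\varphi=\log(15/16)/\log(195/256)\in(0,1)$. It is irrational by unique factorisation. Lemma 1 therefore gives an integer $C\ge1$ with
$$\|b\varphi\|\ge(2|b|)^{-C}\qquad\text{for all integers }b\neq0.\tag{1}$$
Fix any integer $\kappa$ with $(15/16)^\kappa\le 2^{-64C}$, and put
$$x=(15/16)^\kappa,\qquad y=(13/16)^\kappa,\qquad z=xy,\qquad B=16^\kappa .$$
Then $y<x\le\frac12$, $\log x/\log z=\varphi$ and $|\log z|\ge1$. Also $z^8\ge1/B$, because $195/256>3/4$ and $(3/4)^8>1/16$.

The *level* of a number $x^bz^e$ with $b,e\in\mathbb Z$ is $b$. This is well defined since $\varphi$ is irrational. Multiplying by $x$, $y$ or $z$ changes the level by $+1$, $-1$ or $0$, respectively.

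**Markov decision processes.** An MDP has a finite state set $S\cup F$, a finite non-empty set of enabled actions in each state, and rational transition probabilities. The states in $F$ are absorbing. The MDP is started from a rational initial distribution $\delta$.

**Schedulers and probability measure.** A *deterministic scheduler* $\sigma$ assigns to each finite path an action enabled in its last state. It is *Markov* if this action depends only on the last state and the length of the path. We write $\Pr^\sigma(\lozenge G)$ for the probability of reaching $G\subseteq F$ under $\sigma$. The MDP is *EC-free* if every scheduler reaches $F$ almost surely.

**Multi-objective queries.** Following [2], a Reach-query of type $(\exists,\wedge)$ has the form
$$\exists\sigma.\ \bigwedge\nolimits_i \Pr\nolimits^\sigma(\lozenge G_i)\bowtie_i\lambda_i,$$
where $G_i\subseteq F$, $\lambda_i\in\mathbb Q$ and ${\bowtie_i}\in\{<,\le,\ge,>\}$. The types $(\exists,\vee)$, $(\forall,\wedge)$ and $(\forall,\vee)$ are defined analogously. *In this paper $\sigma$ ranges over deterministic schedulers.* One that satisfies all conjuncts is a *deterministic witness*.

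**Certificates.** A *certificate system* for a set $X$ of instances is an algorithm that halts on every pair of an instance and a string, and accepts some string exactly for the instances in $X$. No efficiency is required. Thus $X$ has a certificate system if and only if $X\in\Sigma_1$.

**Counter machines.** Our counter machines are nondeterministic and have six counters, numbered $0,\dots,5$. A transition is a tuple $(q,Z,u,q')$ with states $q,q'$, a set $Z$ of counters, and an update $u\in\{-1,0,1\}^6$ such that $u_r\ge0$ for $r\in Z$. It is enabled in the configuration $(q,c)$ if $Z=\{r\mid c_r=0\}$, and it leads to $(q',c+u)$. Some transitions may be *flagged*.

Counter $0$ is the *clock*: it starts at a positive value, and every transition has $u_0=1$. We assume that every state is the source of some transition. This is harmless, as one can add transitions with $0\in Z$, which are never enabled.

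## 3 Deterministic Witnesses for Reach-Queries

Figure 1 shows the reduction. Section 3.1 replaces MDPs by *thread systems*, in which a fixed number of independent paths must produce a prescribed sum. Section 3.2 constructs counter machines that always keep one counter at a *safe* value. Section 3.3 shows that thread systems simulate such machines exactly, and Section 3.4 draws the consequences.

$$\text{Turing machine}\ \xrightarrow{\ \text{Sect. 3.2}\ }\ \text{protected counter machine}\ \xrightarrow{\ \text{Sect. 3.3}\ }\ \text{thread system}\ \xrightarrow{\ \text{Sect. 3.1}\ }\ \text{MDP}$$

*Fig. 1. The steps of the reduction.*

### 3.1 Thread Systems

A *thread* is a finite directed multigraph with a start vertex in which every vertex has an outgoing edge. Each edge $a$ carries a rational *factor* $f(a)\in(0,\frac12]$ and a vector $\mathbf v(a)\in\mathbb Z^K$, and may be flagged. A *thread system* of dimension $K$ is a finite family of disjoint threads. An *instance* adds a positive rational initial weight for each thread and a target vector $\mathbf t\in\mathbb Q^K$.

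A *play* chooses in each thread an infinite path $a_0a_1\cdots$ from the start vertex. If the thread has initial weight $w_0$, then step $t$ has *weight* $w_t=w_0f(a_0)\cdots f(a_{t-1})$ and contributes $w_t\mathbf v(a_t)$. The *value* of the play is the sum of all contributions of all threads. A play with value $\mathbf t$ is a *solution*.

**Lemma 2.** *For every thread system of dimension $K$ there are an EC-free MDP and sets $G_0,\dots,G_K,H\subseteq F$ as follows. Every deterministic scheduler $\sigma$ induces a play, and every play is induced by a deterministic Markov scheduler. From an instance one can compute $\delta$ and $\lambda_0,\dots,\lambda_K$ such that:*

*(i) the play of $\sigma$ is a solution if and only if $\Pr^\sigma(\lozenge G_i)\ge\lambda_i$ for $i=0,\dots,K$;*

*(ii) the play of $\sigma$ uses a flagged edge if and only if $\Pr^\sigma(\lozenge H)>0$.*

*Proof (Sketch).* An edge is followed with probability $f(a)$. The remaining probability is spread over absorbing states in a way that encodes $\mathbf v(a)$. The bounds sum to $1$, so they can only be met with equality.

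### 3.2 Safe Counter Values

Let
$$U=\Big\{\sum\nolimits_{i\in I}f_1f_2\cdots f_i\ \Big|\ f_1,f_2,\ldots\in\{x,y\},\ I\subseteq\{1,2,\dots\}\Big\}\subseteq[0,1].$$
Suppose a thread uses only the factors $x,y,z$. Then the weights of any set of its steps sum to $w(1+\tau)$, where $w$ is the first of these weights and $\tau\in U$. Thus $U$ describes how later steps can perturb an earlier one.

We call an integer $b$ *resonant* if there are $e\in\mathbb Z$ and $\tau_1,\dots,\tau_4\in U$ with
$$x^bz^e=\frac{(1+\tau_1)(1+\tau_2)}{(1+\tau_3)(1+\tau_4)}.$$
An integer $g$ is *$J$-safe* if the interval $[g-J-1,\,g+1]$ contains no resonant integer.

We do not know how to decide whether a given integer is resonant. It is enough to find *some* safe integers, and a counting argument does this. The argument is in the spirit of Lagarias's bounds on powers of $2$ with restricted ternary digits [16].

**Lemma 3.** *There is a function $\Gamma$, computable in space polynomial in $s$, such that for all sufficiently large $s$ the integer $\Gamma(s)$ lies in $[2^s,2^{s+1}]$ and is $2^{\lfloor s/2\rfloor}$-safe.*

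*Proof (Sketch).* Since $x$ is tiny, few short intervals cover $U$. By (1), the numbers $b\varphi$ with $2^s\le b\le2^{s+1}$ are well separated modulo $1$. So few of these $b$ can be resonant, and exhaustive search finds a long gap.

Put
$$J(\theta)=\lceil C\log_2(240\kappa\theta^2)\rceil+3.$$
An initial configuration of a counter machine, with clock value $\theta_0$, is *protected* if:

- $\theta_0\ge11$, and no counter exceeds $\theta_0$;
- in every reachable configuration, with clock value $\theta$, some counter has a $J(\theta)$-safe value.

**Lemma 4.** *Let $\mathcal N$ be a nondeterministic Turing machine with some flagged transitions. There is a counter machine $\mathcal C$ such that from every input $w$ one can compute a protected initial configuration of $\mathcal C$ with the following property. Each infinite run from it computably determines an infinite computation of $\mathcal N$ on $w$, and every such computation arises in this way. The run uses a flagged transition if and only if the computation does.*

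*Proof (Sketch).* While one counter rests at $\Gamma(s)$, the machine computes $\Gamma(s+1)$, loads it into a second counter and simulates one step of $\mathcal N$. Then the two counters swap roles. The clock stays below $2^{\mathrm{poly}(s)}$, so $J(\theta)$ is only polynomial in $s$.

### 3.3 Simulating Counter Machines

Fix a counter machine $\mathcal C$ and a protected initial configuration $(q^{(0)},c^{(0)})$ with clock value $\theta_0$. We build a system of thirteen threads: a *leader* and twelve *followers*, numbered $0,\dots,11$. Follower $2r$ stores counter $r$ as the level of its weight. The odd followers are *anchors* and stay at level $0$.

**The leader.** Its initial weight is $1$ and its current state is initially $q^{(0)}$. In round $i=0,1,2,\dots$ it first selects a transition $(q,Z,u,q')$ whose source is the current state, and makes $q'$ the current state. The selection is one step with factor $z$, flagged if the transition is. Then, for $r=0,\dots,5$ in turn, it performs:

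1. *trip* $12i+2r$: steps with factor $x$, none if $r\in Z$ and at least one otherwise;
2. *meeting* $12i+2r$: one step with factor $z$ and *label* $u_r$;
3. *trip* $12i+2r+1$: any number of steps with factor $y$;
4. *meeting* $12i+2r+1$: one step with factor $z$ and label $0$.

A trip is a loop in the graph, so it may go on forever.

**The followers.** Follower $2r$ has initial weight $x^{c^{(0)}_r}$, and each anchor has initial weight $1$. For $i=0,1,2,\dots$, follower $p$ waits for any number of steps with factor $z$, possibly forever, and then performs meeting $12i+p$ in one step. An even follower chooses the label $+1$, $0$ or $-1$, and the factor is $x$, $z$ or $y$, respectively. An anchor uses label $0$ and factor $z$.

**Vectors and target.** There is a *meeting coordinate* $(\rho,\ell)$ for each residue $\rho$ modulo $24$ and each label $\ell$ allowed at meetings $n\equiv\rho$. This gives $12\cdot3+12=48$ coordinates. Meeting $n$ with label $\ell$ has an entry in coordinate $(n\bmod24,\ell)$, namely $-1$ for the leader and $+1$ for the follower.

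There are also two *debt coordinates* $h\in\{0,1\}$. In each step of a trip $n\equiv h\pmod{12}$, the leader chooses any integer in $[-B,B]$ as its entry in debt coordinate $h$. We call the resulting contribution a *payment*.

All other entries are $0$. The target is $0$ in the meeting coordinates and
$$D=\frac1{3B^{\theta_0}}$$
in both debt coordinates.

A thread needs to remember only the current state or transition, the number of its next meeting modulo $24$, and whether its current trip is still empty. So this is a thread system of dimension $50$. Its graphs depend only on $\mathcal C$ and the state $q^{(0)}$, and in Lemma 4 this state does not depend on the input.

**Example 1.** Let counter $r$ have value $3$, and let the leader be at level $0$. A trip of length $3$ takes the leader to level $3$. Follower $2r$ can wait until it has the same weight, and the two contributions then cancel. The next trip must again have length $3$ for the leader to meet the anchor.

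Two kinds of unintended play must be excluded. First, all threads might loop forever, so that the meeting coordinates balance trivially. Second, a trip of the wrong length can bring the two weights arbitrarily close, since $\varphi$ is irrational, and later meetings might absorb the difference. The debts exclude the first kind, and the safe counter excludes the second.

**Lemma 5 (Completeness).** *For every infinite run of $\mathcal C$ from $(q^{(0)},c^{(0)})$ there is a solution in which the leader selects the transitions of that run.*

*Proof (Sketch).* Every trip is given the length of the corresponding counter. The payments in one trip approximate a debt so well that the remainder can wait for a whole round.

**Lemma 6 (Progress).** *In a solution, a trip that starts after $E$ steps of the leader has length at most $4\kappa(2E+\theta_0+1)+3$. In particular, the leader performs all meetings.*

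*Proof (Sketch).* All payments are dyadic rationals and $D$ is not, so neither debt is ever settled. Every trip leaves some debt untouched, and must end while the leader still has enough weight to pay it.

**Lemma 7 (Soundness).** *In every solution, the transitions selected by the leader form an infinite run of $\mathcal C$ from $(q^{(0)},c^{(0)})$.*

*Proof (Sketch).* Suppose all meetings before $n$ cancel exactly. Within the next twelve trips, the leader travels from the safe counter to an anchor. This trip must be long, whatever errors are made later, because a short one would exhibit a resonant integer close to the safe value. Hence all later terms in the coordinates of meeting $n$ are tiny. By (1) and Lemma 6, an error at meeting $n$ would be larger than these terms.

### 3.4 Certificates and Witnesses

**Theorem 1 (Undecidability).** *Consider Reach-queries of type $(\exists,\wedge)$ in EC-free MDPs.*

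*(i) If all bounds are non-strict, the existence of a deterministic witness is $\Pi_1$-complete.*

*(ii) For arbitrary bounds it is $\Sigma_2$-complete.*

*(iii) Some query with non-strict bounds has a deterministic witness but no computable one.*

*The lower bounds and (iii) hold for one fixed MDP with fixed sets $G_0,\dots,G_{50},H$, where only $\delta$ and $\lambda$ vary. In (i) and (iii) the predicates are $\Pr^\sigma(\lozenge G_i)\ge\lambda_i$. In (ii) the predicate $\Pr^\sigma(\lozenge H)>0$ is added. All three statements also hold for deterministic Markov schedulers on this MDP.*

*Proof (Sketch).* By Lemmas 2, 4, 5 and 7, deterministic witnesses correspond to infinite computations of an arbitrary nondeterministic Turing machine. The upper bounds follow from König's lemma.

**Corollary 1 (Certificates).** *Under deterministic schedulers, Reach-queries in EC-free MDPs are classified as in Table 1.*

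| Type | Bounds | Complexity | Certificates for "holds" | Certificates for "fails" |
|---|---|---|---|---|
| $(\exists,\vee)$, $(\forall,\wedge)$ | arbitrary | in P | yes [2, 14] | yes [2, 14] |
| $(\exists,\wedge)$ | non-strict | $\Pi_1$-complete | no | yes* |
| $(\forall,\vee)$ | strict | $\Sigma_1$-complete | yes* | no |
| $(\exists,\wedge)$ | arbitrary | $\Sigma_2$-complete | no | no |
| $(\forall,\vee)$ | arbitrary | $\Pi_2$-complete | no | no |

*Table 1. A star means that no certificate system has a computable bound on the size of its shortest certificates.*

For randomised schedulers, every row is in P and has Farkas certificates [2, 13]. So even for a query known to have a randomised witness, it is undecidable whether the randomisation can be removed.

## 4 Deterministic Witnesses for MP- and Discounted Queries

We now attach rational rewards $\mathbf r_i$ to state-action pairs. An MP-query bounds the expected values of $\liminf_n\frac1n\sum_{t<n}\mathbf r_i(s_t,a_t)$. A $\gamma$-discounted query bounds the expected values of $\sum_t\gamma^t\mathbf r_i(s_t,a_t)$. The latter is the feasibility problem for constrained discounted MDPs.

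**Theorem 2.** *Consider queries of type $(\exists,\wedge)$ with 51 non-strict lower bounds.*

*(i) For MP-queries, the existence of a deterministic witness is $\Pi_1$-hard.*

*(ii) For every fixed rational $\gamma\in(0,1)$, it is $\Pi_1$-complete for $\gamma$-discounted queries.*

*In each case a fixed MDP suffices, and some query has deterministic witnesses but no computable one.*

*Proof (Sketch).* Reaching an absorbing set is a mean-payoff objective. For (ii), we choose $\kappa$ with $x\le\gamma$ and write each factor as $\gamma$ times a transition probability.

## 5 Conclusion

With deterministic schedulers, existential conjunctive queries in MDPs are undecidable and their satisfaction cannot be certified. No opponent and no partial observation is needed for this.

We have not tried to minimise the number of objectives. One objective is tractable, and our proof does not reach two, a case that contains the target discounted-sum problem. We also leave open the decidability of $(\exists,\wedge)$-queries in which every bound is strict.

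## A Proofs for Section 3

### A.1 Proofs for Section 3.1

**Proof of Lemma 2.** Let $S$ be the set of vertices and $F=\{\bot_0,\dots,\bot_K,\bot_*\}$. The actions at a vertex are its outgoing edges. Action $a$ moves

- to the endpoint of $a$ with probability $f(a)$;
- to $\bot_i$ with probability $\frac{1-f(a)}{K+1}+\varepsilon\,\mathbf v(a)_i$, for each $i\in[K]$;
- with the remaining probability to $\bot_*$ if $a$ is flagged, and to $\bot_0$ otherwise.

Here $\varepsilon>0$ is a rational small enough to make all these probabilities positive. Every action enters $F$ with probability at least $\frac12$, so the MDP is EC-free. Put $G_i=\{\bot_i\}$ for $i\in[K]$, $G_0=\{\bot_0,\bot_*\}$ and $H=\{\bot_*\}$.

Let $W$ be the sum of the initial weights. Let $\delta$ give each start vertex its thread's initial weight divided by $W$.

Under a deterministic scheduler, exactly one infinite path from each start vertex avoids $F$. These paths form the induced play. Conversely, the threads are disjoint, so any play is induced by a scheduler that looks only at the state and the number of steps. Step $t$ of a thread is taken with probability $w_t/W$, which gives (ii).

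In each thread, $\sum_tw_t(1-f(a_t))=\sum_t(w_t-w_{t+1})=w_0$. So if the play has value $\mathbf p$, then
$$\Pr\nolimits^\sigma(\lozenge G_i)=\frac1{K+1}+\frac{\varepsilon\,\mathbf p_i}{W}\qquad(i\in[K]).$$
Put $\lambda_i=\frac1{K+1}+\varepsilon\mathbf t_i/W$ for $i\in[K]$, and $\lambda_0=1-\sum_{i\in[K]}\lambda_i$. The $K+1$ probabilities sum to $1$, and so do the bounds. Hence all bounds hold if and only if all hold with equality, that is, if and only if $\mathbf p=\mathbf t$. ∎

### A.2 Proofs for Section 3.2

**Proof of Lemma 3.** For $\tau=(\tau_1,\dots,\tau_4)\in U^4$ let
$$L(\tau)=\frac{\log(1+\tau_1)+\log(1+\tau_2)-\log(1+\tau_3)-\log(1+\tau_4)}{\log z}.$$
An integer $b$ is resonant if and only if $\|b\varphi-L(\tau)\|=0$ for some $\tau\in U^4$.

Put $N=\lceil s/32\rceil$ and $\eta=2^{-2Cs}$. Then $x^N\le\eta$. Let $U_N$ consist of the sums in the definition of $U$ with $I\subseteq[N]$. Its elements are described by $f_1,\dots,f_N$ and $I$, so
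$$|U_N^4|\le4^{4N}\le2^{s/4+8}.$$
Every element of $U$ is within $\sum_{i>N}x^i\le\eta$ of an element of $U_N$. The function $\log(1+\cdot)$ is $1$-Lipschitz on $[0,1]$, and $|\log z|\ge1$. So for every resonant $b$ there is $\tau\in U_N^4$ with $\|b\varphi-L(\tau)\|\le4\eta$.

Let $b\in[2^s,2^{s+1}]$ and $\tau\in U_N^4$. These numbers have $O(s)$ bits, and logarithms of rationals can be approximated to $O(s)$ bits in time polynomial in $s$. Fix an algorithm that computes, in polynomial time, a rational within $\eta$ of $\|b\varphi-L(\tau)\|$. Call $b$ *suspect for $\tau$* if this rational is at most $5\eta$, and *suspect* if it is suspect for some $\tau\in U_N^4$. Every resonant integer in $[2^s,2^{s+1}]$ is suspect.

If $b\neq b'$ are suspect for the same $\tau$, then $\|(b-b')\varphi\|\le12\eta$. But $|b-b'|\le2^s$, so (1) gives $\|(b-b')\varphi\|\ge2^{-C(s+1)}$, which exceeds $12\eta$ for $s\ge5$. Thus there are at most $2^{s/4+8}$ suspects.

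For large $s$, the interval $[2^s,2^{s+1}]$ therefore contains $2^{\lfloor s/2\rfloor}+3$ consecutive non-suspects. Let $\Gamma(s)$ be the least $g$ such that all integers from $g-2^{\lfloor s/2\rfloor}-1$ to $g+1$ lie in this interval and are not suspect. Then $\Gamma(s)$ is $2^{\lfloor s/2\rfloor}$-safe. It is found in polynomial space by enumerating $g$, $b$ and $\tau$. ∎

**Proof of Lemma 4.** Counters $3,4,5$ simulate a Turing tape in the standard way [18]. Two of them hold the halves of the tape as numerals, and the third is used for multiplying and dividing by constants. If $\ell$ cells are in use, the counter values and the time for one tape step are $2^{O(\ell)}$. Counters $1$ and $2$ are called *guards*. Every transition increments the clock.

The machine works in stages $s=s_1,s_1+1,\dots$, with $s_1\ge|w|$ chosen below. At the start of stage $s$, the tape holds $s$ in unary and a configuration of $\mathcal N$, and guard $1+(s\bmod2)$ holds $\Gamma(s)$. This guard is not changed during the stage. The stage consists of three parts.

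1. Compute $\Gamma(s+1)$ in binary on the tape.
2. Empty the other guard, and count it up to $\Gamma(s+1)$.
3. Choose and perform one step of $\mathcal N$, using a flagged transition exactly if this step is flagged. If $\mathcal N$ has no step, block. Otherwise pass to stage $s+1$.

The initial configuration is the start of stage $s_1$, with the initial configuration of $\mathcal N$ on $w$ on the tape and with the other guard at $0$. The parity of $s$ is read from the tape, so the initial state does not depend on $w$. The clock starts at the maximum of $11$ and the other counters. The only nondeterminism is the choice in part 3, and parts 1 and 2 terminate. This gives the stated correspondence between runs and computations.

In stage $s$, the machine $\mathcal N$ has made at most $s$ steps on an input of length at most $s$. By Lemma 3, the stage uses polynomially many cells in $s$. Its tape computations terminate, and the guards are at most $2^{s+2}$, so it takes $2^{\mathrm{poly}(s)}$ steps. The initial clock value is $2^{O(s_1)}$. Hence there is a polynomial $p$, depending only on $\mathcal N$, such that $\theta\le2^{p(s)}$ throughout stage $s$.

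It follows that $J(\theta)=O(p(s))$. So there is a constant $s_*$, independent of $w$, such that for $s\ge s_*$ Lemma 3 applies and $J(\theta)\le2^{\lfloor s/2\rfloor}$ throughout stage $s$. Take $s_1=\max(s_*,|w|)$. Then the resting guard is always $J(\theta)$-safe, and the initial configuration is protected. ∎

### A.3 Proofs for Section 3.3

In a play, let $m_n$ and $\mu_n$ be the weight and label of the leader's meeting $n$. Let $m'_n$ and $\mu'_n$ be those of meeting $n$ of follower $n\bmod12$. A meeting that is never performed has weight $0$. Let $j_n$ be the length of trip $n$.

Along a run from a protected configuration, no counter ever exceeds the clock.

The next lemma is the usual division algorithm for rational bases [1].

**Lemma A.1.** *Let $f\in\{x,y\}$ and $\theta\ge1$, and let $v\in[0,1]$ be an integer multiple of $B^{1-\theta}$. Then $v=\sum_{t=0}^{\theta-1}d_tf^t$ for some integers $d_t\in[-B,B]$.*

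*Proof.* The numerator of $f$ is invertible modulo its denominator $B$. So for $t=\theta-1,\dots,1$ in turn, we can choose $d_t\in\{0,\dots,B-1\}$ such that $v-\sum_{t'\ge t}d_{t'}f^{t'}$ is an integer multiple of $B^{1-t}$. The final remainder $d_0$ is an integer. It lies in $[-B,1]$ because $\sum_{t\ge1}f^t\le1$. ∎

**Proof of Lemma 5.** Let $c^{(i)}$ be the counter values after $i$ transitions of the run. In round $i$, the leader selects the next transition of the run and gives trips $12i+2r$ and $12i+2r+1$ the length $c^{(i)}_r$. This respects the zero tests. Then $m_{12i+2r}$ has level $c^{(i)}_r$, and $m_{12i+2r+1}$ has level $0$.

*Meetings.* The followers use the leader's labels. We show that they can achieve $m'_n=m_n$ for all $n$. Write weights as $x^ay^b$ with $a,b\ge0$. A follower can reach a weight by waiting if that weight has the same level as its own and neither exponent is smaller.

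This holds at the first meeting, because the follower's initial weight has the right level and $y$-exponent $0$. After meeting $n$, the follower has weight $m_nx$, $m_nz$ or $m_ny$. By the choice of the label, this has the level of $m_{n+12}$. Its exponents are at most those of $m_nz$, and hence at most those of $m_{n+12}$. So all meeting coordinates sum to $0$.

*Debts.* Fix $h\in\{0,1\}$, and let $\omega_i$ be the leader's weight at the start of trip $12i+h$. We maintain the invariant that, at this moment, $D$ minus the payments made so far in coordinate $h$ lies in $[0,\omega_i]$. Initially,
$$\omega_0\ge z^{\theta_0+2}\ge z^{8\theta_0}\ge B^{-\theta_0}\ge D.$$

Trip $12i+h$ has length $\theta=\theta_0+i$. By Lemma A.1, the leader can pay any multiple of $\omega_iB^{1-\theta}$ in $[0,\omega_i]$. So it can leave a remainder in $[0,\omega_iB^{1-\theta})$.

From the start of this trip to the start of trip $12(i+1)+h$ there are twelve meetings, one selection and twelve trips. The factors of the trips multiply to $x^h\prod_rz^{c_r^{(i)}}\ge z^{6\theta+1}$. Since $\theta\ge11$, we obtain
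$$\omega_{i+1}\ge\omega_iz^{6\theta+14}\ge\omega_iz^{8(\theta-1)}\ge\omega_iB^{1-\theta}.$$
So the invariant is preserved. As $\omega_i\to0$, the payments sum to $D$. ∎

**Proof of Lemma 6.** Choose a debt coordinate in which the trip makes no payments. Every factor is an integer multiple of $B^{-2}$. So the payments in this coordinate during the first $E$ steps sum to an integer multiple of $B^{-2E}$. Since $B$ is a power of $2$, this sum differs from $D$. The outstanding amount is therefore a non-zero integer multiple of $1/(3B^{2E+\theta_0})$.

Suppose the trip has at least $j$ steps. After these steps, the leader's weight is at most $2^{-j}$. All later payments together then have absolute value at most $2B\cdot2^{-j}$, and they must equal the outstanding amount. Hence $2^j\le6B^{2E+\theta_0+1}$. With $B=2^{4\kappa}$, this gives the bound. ∎

**Proof of Lemma 7.** Fix a solution. By Lemma 6, $m_n>0$ for all $n$. Let $(q^{(i)},Z^{(i)},u^{(i)},q^{(i+1)})$ be the transition selected in round $i$, and put $c^{(i+1)}=c^{(i)}+u^{(i)}$. Write $n=12i+2r+h$ with $0\le r\le5$ and $h\in\{0,1\}$. We prove by induction on $n$ that
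$$m'_n=m_n,\qquad\mu'_n=\mu_n,\qquad j_n=c^{(i)}_r.\tag{2}$$
This suffices. Indeed, $j_{12i+2r}=0$ if and only if $r\in Z^{(i)}$. So (2) for the meetings of round $i$ shows that the transition of that round is enabled in $(q^{(i)},c^{(i)})$.

Assume (2) for all indices below $n$. Then $(q^{(i)},c^{(i)})$ is reachable. Let $\theta=\theta_0+i$ and $J=J(\theta)\ge3$.

*Step 1: the remaining sums agree.* The meetings before $n$ cancel in pairs. So for every $t$ with $n\le t\le n+23$ and every label $\ell$,
$$\sum_{l\ge0,\ \mu_{t+24l}=\ell}m_{t+24l}=\sum_{l\ge0,\ \mu'_{t+24l}=\ell}m'_{t+24l}.\tag{3}$$
Summing over $\ell$ gives a common value
$$S_t=\sum_{l\ge0}m_{t+24l}=\sum_{l\ge0}m'_{t+24l}.$$
Since $S_t>0$, the follower performs meeting $t$. All factors are $x$, $y$ or $xy$. Hence there are $\tau_t,\tau'_t\in U$ with
$$S_t=m_t(1+\tau_t)=m'_t(1+\tau'_t).\tag{4}$$
In particular, $S_t\le2m_t$.

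*Step 2: one of the next twelve trips is long.* The initial configuration is protected, so some counter $r^*$ has a $J$-safe value $g=c^{(i)}_{r^*}$. Let $t\in[n,n+11]$ satisfy $t\equiv2r^*\pmod{12}$.

All earlier meetings of follower $2r^*$ have indices below $n$, so their labels agree with the leader's. The level $g'$ of $m'_t$ is therefore $c^{(i)}_{r^*}$ or $c^{(i+1)}_{r^*}$. In both cases $|g'-g|\le1$.

The weight $m'_{t+1}$ belongs to an anchor, so it has level $0$. By the definition of the leader, $m_{t+1}=zy^jm_t$ with $j=j_{t+1}$. Applying (4) to $t$ and $t+1$ gives
$$\frac{m'_t}{m'_{t+1}}\cdot zy^j=\frac{m'_t}{m_t}\cdot\frac{m_{t+1}}{m'_{t+1}}=\frac{(1+\tau_t)(1+\tau'_{t+1})}{(1+\tau'_t)(1+\tau_{t+1})}.$$
The left side has level $g'-j$, so $g'-j$ is resonant. Now $g'-j\le g+1$, and $g$ is $J$-safe. Hence $g'-j<g-J-1$, and so $j>J$. Since $n\le t$ and $t+1\le n+12$, we conclude that
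$$m_{n+12}\le m_{t+1}\le2^{-J}m_t\le2^{-J}m_n.$$

*Step 3: the two weights are close.* Meetings $n,n+12,n+24,\dots$ belong to the same follower, and weights decrease along every thread. Comparing term by term, we get
$$\max\Big(\sum_{l\ge1}m_{n+24l},\ \sum_{l\ge1}m'_{n+24l}\Big)\le S_{n+12}\le2m_{n+12}\le2^{1-J}m_n.\tag{5}$$
The two expressions for $S_n$ now give $|m'_n/m_n-1|\le2^{1-J}\le\frac14$. Hence $|\log(m'_n/m_n)|\le2^{2-J}$. Write $m'_n/m_n=x^bz^e$ with $b,e\in\mathbb Z$. As $|\log z|\ge1$,
$$|b\varphi+e|\le2^{2-J}<(240\kappa\theta^2)^{-C}.\tag{6}$$

*Step 4: the two weights are equal.* We first determine $b$ from the induction hypothesis.

- If $h=0$, the leader starts trip $n$ at level $0$. So $m_n$ has level $j_n$, while $m'_n$ has level $c_r^{(i)}$.
- If $h=1$, the leader starts trip $n$ at level $c_r^{(i)}$. So $m_n$ has level $c_r^{(i)}-j_n$, while $m'_n$ has level $0$.

In both cases $|b|=|j_n-c^{(i)}_r|$.

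All trips before $n$ have length at most $\theta$. So trip $n$ starts after $E\le(i+1)(13+12\theta)\le14\theta^2$ steps. Lemma 6 gives
$$j_n\le4\kappa(28\theta^2+\theta+1)+3\le120\kappa\theta^2.$$
Since $0\le c^{(i)}_r\le\theta$, also $|b|\le120\kappa\theta^2$.

If $b\ne0$, then (1) gives $|b\varphi+e|\ge(240\kappa\theta^2)^{-C}$, contradicting (6). Thus $b=0$, and then (6) forces $e=0$. Therefore $m'_n=m_n$ and $j_n=c^{(i)}_r$.

*Step 5: the two labels are equal.* Suppose $\mu'_n\ne\mu_n$, and consider (3) for $t=n$ and $\ell=\mu_n$. The left side is at least $m_n$. The right side does not contain $m'_n$, so by (5) it is at most $2^{1-J}m_n<m_n$. This contradiction completes the proof of (2). ∎

### A.4 Proofs for Section 3.4

**Proof of Theorem 1.**

*Upper bounds.* In an EC-free MDP, $\Pr^\sigma(\lozenge G)=1-\Pr^\sigma(\lozenge(F\setminus G))$. So we may assume that all bounds are lower bounds.

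Let $p_{i,n}^\sigma$ be the probability that the state after $n$ steps lies in $G_i\cup S$. This number depends only on the first $n$ decisions of $\sigma$. It is non-increasing in $n$ and converges to $\Pr^\sigma(\lozenge G_i)$. So $\sigma$ meets the non-strict bounds if and only if $p^\sigma_{i,n}\ge\lambda_i$ for all $i$ and $n$.

The deterministic schedulers of finite depth $n$ that satisfy these inequalities at depth $n$ form a decidable, finitely branching tree under restriction. By König's lemma, a witness exists if and only if this tree has a node at every depth. This is a $\Pi_1$ condition.

A query with strict bounds holds if and only if, for some integer $m\ge1$, it holds with each strict bound $>\lambda_i$ replaced by $\ge\lambda_i+1/m$. This is a $\Sigma_2$ condition.

*Lower bounds and (iii).* Let $\mathcal N$ be a nondeterministic Turing machine that treats three kinds of input.

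- On input $(1,\pi)$, it simulates program $\pi$ on the empty input, and blocks if $\pi$ halts.
- On input $(2,\pi)$, it guesses a number $m$, takes its only flagged transition, and simulates $\pi$ on $m$. It blocks if $\pi$ halts.
- On input $3$, it guesses bits $b_0,b_1,\dots$. After guessing $b_m$, it runs each program $\pi\le m$ on input $\pi$ for $m$ steps, and blocks if some such $\pi$ outputs $b_\pi$.

Apply Lemma 4, the construction of Section 3.3 and Lemma 2. This gives one MDP with sets $G_0,\dots,G_{50},H$. From each input $w$ we can compute $\delta$ and $\lambda$, and hence the query $\Psi_w$ with the predicates $\Pr^\sigma(\lozenge G_i)\ge\lambda_i$.

By Lemma 7, every deterministic witness $\sigma$ for $\Psi_w$ determines an infinite computation of $\mathcal N$ on $w$. This computation is computable from $\sigma$, and it uses the flagged transition if and only if $\Pr^\sigma(\lozenge H)>0$. By Lemma 5, every infinite computation arises in this way from a deterministic Markov witness.

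For (i), the query $\Psi_{(1,\pi)}$ has a deterministic witness if and only if $\pi$ does not halt. This is $\Pi_1$-hard.

For (ii), the query $\Psi_{(2,\pi)}$ extended by $\Pr^\sigma(\lozenge H)>0$ has a deterministic witness if and only if $\pi$ fails to halt on some input. This is $\Sigma_2$-hard [19].

For (iii), the infinite computations on input $3$ correspond to the bit sequences in which $b_\pi$ differs from the output of $\pi$ on $\pi$ whenever that output exists. Such sequences exist, and by diagonalisation none is computable (cf. [15]). So $\Psi_3$ has deterministic witnesses, and none is computable. ∎

**Proof of Corollary 1.** Queries of type $(\exists,\vee)$ and $(\forall,\wedge)$ split into single predicates. Extremal reachability probabilities are attained by memoryless deterministic schedulers [3]. So these queries have the same answers as for randomised schedulers, which gives the first row.

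The complexities in the other rows follow from Theorem 1 and negation. A certificate system exists exactly for the sets in $\Sigma_1$. No $\Pi_1$-complete, $\Sigma_2$-complete or $\Pi_2$-complete set lies in $\Sigma_1$. Finally, a computable bound on the size of certificates would make the problem decidable by exhaustive search. ∎

## B Proofs for Section 4

**Proof of Theorem 2.** For (i), take the MDP of Theorem 1. Let $\mathbf r_i$ be $1$ in the states of $G_i$ and $0$ elsewhere. These states are absorbing, so the expected mean-payoff of $\mathbf r_i$ equals $\Pr^\sigma(\lozenge G_i)$. The claims follow from Theorem 1.

For (ii), recall that $\kappa$ may be any sufficiently large integer. Choose it so that also $x\le\gamma$, and take the thread system from the proof of Theorem 1. All its factors are at most $\gamma$.

Build an MDP whose states are the vertices and one absorbing state with reward $0$. Action $a$ moves to the endpoint of $a$ with probability $f(a)/\gamma$, and to the absorbing state otherwise. Its rewards are
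$$\mathbf r_i=\mathbf v(a)_i\quad(i\in[50]),\qquad\mathbf r_0=-\sum\nolimits_{i\in[50]}\mathbf v(a)_i.$$
Define $W$ and $\delta$ as in the proof of Lemma 2. As there, deterministic schedulers correspond to plays.

Step $t$ of a thread is taken with probability $w_t/(W\gamma^t)$. So a play with value $\mathbf p$ has expected discounted rewards $\mathbf p_i/W$ for $i\in[50]$, and $-\sum_i\mathbf p_i/W$ for $\mathbf r_0$. The lower bounds $\mathbf t_i/W$ and $-\sum_i\mathbf t_i/W$ all hold if and only if $\mathbf p=\mathbf t$. Hardness and the statement on computable witnesses now follow as in Theorem 1.

Membership in $\Pi_1$ follows from the same König argument. In place of $p^\sigma_{i,n}$, use the expected discounted reward of the first $n$ steps plus $\gamma^n\max|\mathbf r_i|/(1-\gamma)$. This quantity is non-increasing in $n$ and converges to the expected discounted reward. ∎
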